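\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\Tr}{Tr}

\title{A one-switching proof of the mesoscopic central limit theorem\\
for random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lee recently proved that linear eigenvalue statistics of random $d$-regular
graphs have Gaussian fluctuations with the GOE variance on scales
$1/\log N\ll\eta\ll1$. We give a short, self-contained proof of the full
theorem. Its only probabilistic input is a double count of one two-edge
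switching, which closes a path into a cycle. It needs neither a Poisson
approximation theorem nor an asymptotic formula for Chebyshev coefficients.
\end{abstract}

\section{Introduction}

Fix $d\ge3$ and put $q=d-1$. Let $G$ be a uniformly random simple $d$-regular
graph on $N$ vertices, with $Nd$ even. Let $A$ be its adjacency matrix and
$H=A/\sqrt q$. Write $\widehat g(t)=\int e^{-itx}g(x)\,dx$.

\begin{theorem}[Lee {\cite[Theorem 1.1]{Lee}}]\label{thm}
Fix $E\in(-2,2)$ and a real Schwartz function $g$ with
$\widehat g\in C_c^\infty(\R)$. Suppose that $\eta=\eta_N\to0$ and
$\eta\log N\to\infty$, and put $f(x)=g((x-E)/\eta)$. Then
$\Tr f(H)-\E\Tr f(H)$ converges in distribution to a centered Gaussian with
variance
\[
 V_g=\frac1{2\pi^2}\iint_{\R^2}\Big(\frac{g(x)-g(y)}{x-y}\Big)^2dx\,dy
    =\frac1{2\pi^2}\int_\R|t|\,|\widehat g(t)|^2\,dt .
\]
\end{theorem}

The two expressions for $V_g$ agree by Plancherel's theorem. We use the first.

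\paragraph{Previous work.}
For fixed $\eta$ the limit is in general not Gaussian. It was found by
Dumitriu, Johnson, Pal and Paquette \cite{DJPP} for the permutation model and
by Johnson \cite{Joh} for the uniform model. Analogues of Theorem~\ref{thm}
for random hyperbolic surfaces, with iterated limits, are due to Rudnick and
Wigman \cite{RW} and Maoz \cite{Maoz}.

To our knowledge, Lee's is the only previous proof of Theorem~\ref{thm}. It
expands $\Tr f(H)$ in counts of non-backtracking walks and compares these with
sums of independent Poisson variables. The comparison imports three results:
Johnson's total variation bound \cite[Corollary 14]{Joh}, his bound on walks
that do not wind around a cycle \cite[Proposition 12]{Joh}, and the mean cycle
counts of McKay, Wormald and Wysocka \cite{MWW}. The first of these rests on
multivariate exchangeable pairs, on subgraph probability estimates, and on
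switchings that move $2j$ edges to create or destroy a $j$-cycle. Lee then
finds the variance from an asymptotic formula for the Chebyshev coefficients
of $f$, a Riemann sum, and a summation by parts that removes an oscillating
term.

\paragraph{What is new.}
We keep the expansion in walks and cycles from \cite{DJPP,Joh,Lee}, and we
truncate it by Cauchy's estimate, as Lee does. The rest is replaced by three
simpler arguments.
\begin{enumerate}
\item One double-counting identity, \eqref{switch} below, takes the place of
all three imported results. It moves only two edges, whatever the length of
the cycle, and it works directly with simple graphs. The resulting
Lemma~\ref{lem:switch} is much less sharp than \cite{Joh,MWW}, but it is all
that is needed.
\item That lemma gives the Gaussian equation $\psi'(t)=-V_g\,t\,\psi(t)+o(1)$
for the characteristic function directly, and the case $t=0$ gives the
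centering. No Poisson variables, total variation distances or cumulants appear.
\item An exact identity, \eqref{split} below, writes the variance as the
integral defining $V_g$, taken over a large square, plus a term that vanishes
by bounded convergence.
\end{enumerate}

The tools themselves are classical. Two-edge switchings were applied to
subgraph counts by McKay \cite{McK}, and for triangles our move is the triangle
switch of Cooper, Dyer and Greenhill \cite{CDG}. Lemma~\ref{lem:switch}(a) is
an approximate form of Chen's identity \cite{Chen}. The use of a differential
equation for $\psi$ is the Stein--Tikhomirov method \cite{Tik}. The variance
computation starts from Douglas's formula \cite{Dou}; formulas of this kind are
familiar in random matrix theory \cite{For}. The trace formula is that of Ihara
and Bass \cite{Iha,Bass}. These citations are for credit only: everything we
use beyond textbook facts is proved below.

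\paragraph{Conventions.}
Throughout, $N$ is large, implied constants depend only on $d,E,g$, and
\[
 r=\big\lfloor\tfrac1{10}\log_dN\big\rfloor,
 \qquad\text{so that}\qquad d^r\le N^{1/10}<d^{r+1}.
\]

\section{Closing a path into a cycle}

Let $C_j$ be the number of $j$-cycles of $G$, so $C_1=C_2=0$. Put
$\bC=(C_3,\dots,C_r)$ and $\mu_j=q^j/(2j)$, and let $\be_j$ be the unit vector
in the coordinate of $C_j$.

A \emph{geodesic} of length $k$ is a closed walk $x_0,x_1,\dots,x_k=x_0$ with
$x_{i+1}\ne x_{i-1}$ for all $i$ modulo $k$. Let $W_k$ be their number. Then
$W_k\le Nd^k$, and at most $kd^k$ of them visit a given vertex. Exactly
$\sum_{j\mid k}2jC_j$ of them wind around a cycle. The edges of a geodesic form
a connected graph of minimum degree at least $2$. Hence every geodesic contains
a cycle, and if it contains only one, it winds around that cycle.

\begin{lemma}\label{lem:switch}
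\textup{(a)} Uniformly over $3\le j\le r$ and complex functions $F$ with
$|F|\le1$,
\[
 \E[C_jF(\bC)]=\mu_j\,\E F(\bC+\be_j)+O(N^{-3/10}).
\]
\textup{(b)} $\sum_{k\le r}\E\big|W_k-\sum_{j\mid k}2jC_j\big|\to0$.
\end{lemma}

\begin{proof}
\emph{The identity.} Fix $j$ with $3\le j\le4r+1$. Consider sequences
$\bv=(v_0,\dots,v_{j+1})$ of distinct vertices such that $v_1\cdots v_j$ is a
path in $G$. Call $\bv$
\begin{itemize}
\item \emph{open} if $v_0v_1$ and $v_jv_{j+1}$ are edges, while $v_1v_j$ and
$v_0v_{j+1}$ are not;
\item \emph{closed} if $v_1v_j$ and $v_0v_{j+1}$ are edges, while $v_0v_1$ and
$v_jv_{j+1}$ are not.
\end{itemize}
For open $\bv$, the switching
\[
 G^{\bv}=G-v_0v_1-v_jv_{j+1}+v_1v_j+v_0v_{j+1}
\]
creates the cycle $\gamma_\bv=v_1\cdots v_jv_1$. For fixed $\bv$, it is a
bijection from the simple $d$-regular graphs in which $\bv$ is open to those in
which $\bv$ is closed. Since $G$ is uniform, every function $\Phi$ satisfies
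\begin{equation}\label{switch}
 \E\sum_{\bv\text{ closed in }G}\Phi(G,\gamma_\bv)
 =\E\sum_{\bv\text{ open in }G}\Phi(G^\bv,\gamma_\bv).
\end{equation}
On the left, each $j$-cycle of $G$ occurs $2j(Nd-O(j))\ge Nd$ times. Indeed, it
has $2j$ labelings $v_1,\dots,v_j$, and of the $Nd$ oriented edges, each one at
distance at least $2$ from the cycle can serve as $(v_0,v_{j+1})$. On the
right, each vertex occurs as $v_1$ at most $dq^j$ times. We apply
\eqref{switch} with three choices of $\Phi$.

\smallskip
\emph{Most balls are trees.} Taking $\Phi=1$ gives $\E C_j\le q^j$ for
$j\le4r+1$. Call a vertex \emph{good} if the ball of radius $2r$ around it
induces a tree, and let $b$ be the number of other vertices. A ball that is not
a tree contains a cycle of length at most $4r+1$, as one sees by adding an edge
to a breadth-first spanning tree. Each cycle lies in the balls around at most
$d^{2r+1}$ vertices. Therefore
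\[
 \E b\le d^{2r+1}\sum_{j\le4r+1}q^j=O(d^{6r}).
\]

\smallskip
\emph{Switching inside a tree.} Call a cycle \emph{isolated} if every geodesic
of length at most $r$ that meets it winds around it. Let $3\le j\le r$ and let
$v_1$ be good. The $dq^j$ non-backtracking walks $\bv=(v_0,v_1,\dots,v_{j+1})$
with this $v_1$ lie in an induced tree, so all of them are open. We claim that
for each of them,
\begin{equation}\label{claim}
 \bC(G^\bv)=\bC(G)+\be_j
 \qquad\text{and}\qquad \gamma_\bv\text{ is isolated in }G^\bv .
\end{equation}
Let $U$ be the set of vertices within distance $r$ of $\bv$. It is the same in
$G$ and $G^\bv$, because only edges between vertices of $\bv$ change. In $G$ it
is connected and lies within distance $2r$ of $v_1$, so it induces a tree.
Deleting $v_0v_1$ and $v_jv_{j+1}$ cuts this tree into three pieces. The edge
$v_1v_j$ creates $\gamma_\bv$ in one piece, and $v_0v_{j+1}$ joins the other
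two. So $\gamma_\bv$ is the only cycle of $G^\bv$ inside $U$. In either graph,
a closed walk of length at most $r$ that meets $\bv$ stays in $U$, and one that
avoids $\bv$ is unaffected by the switching. This proves \eqref{claim}.

\smallskip
\emph{Proof of} (a). Take $\Phi(G,\gamma)=F(\bC(G))$. By \eqref{claim}, the
identity \eqref{switch} becomes
\[
 2jNd\;\E[C_jF(\bC)]+O(j^2\,\E C_j)=Ndq^j\;\E F(\bC+\be_j)+O(q^j\,\E b).
\]
Both errors are $O(d^{7r})=O(N^{7/10})$. Divide by $2jNd$.

\smallskip
\emph{Proof of} (b). Let $D$ be the number of non-isolated cycles of length at
most $r$. Take $\Phi(G,\gamma)$ to be the indicator that $\gamma$ is not
isolated in $G$. By \eqref{claim}, good vertices $v_1$ contribute nothing to
the right side of \eqref{switch}. Summing over $j$ gives
\[
 \E D\le\frac1N\sum_{j\le r}q^j\,\E b=O(N^{-3/10}).
\]
A geodesic of length $k\le r$ that does not wind around a cycle contains a
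non-isolated cycle. Hence $0\le W_k-\sum_{j\mid k}2jC_j\le kd^kD$, and the sum
in (b) is $O(rd^rN^{-3/10})=o(1)$.
\end{proof}

\section{Expanding the statistic}

By Fourier inversion, $g$ extends to an entire function with
$|g(z)|=O(e^{\tau|z|})$ for some $\tau>0$. So there is a Laurent expansion
\begin{equation}\label{laurent}
 f(w+w^{-1})=\sum_{k\in\Z}a_kw^k\qquad(w\ne0).
\end{equation}
The $a_k$, which depend on $N$, are the Fourier coefficients of the real even
function $h(\theta)=f(2\cos\theta)$. Thus $a_k=a_{-k}\in\R$.

\begin{lemma}\label{lem:coef}
As $N\to\infty$,
\[
 \textup{(a)}\ \ \alpha:=\sup_k|a_k|\to0,\qquad
 \textup{(b)}\ \ N\sum_{k>r}d^k|a_k|\to0,\qquad
 \textup{(c)}\ \ \sum_{k\ge1}2ka_k^2\to V_g .
\]
\end{lemma}

\begin{proof}
(a) We have $|h|\le\sup_\R|g|$, and $h(\theta)\to0$ unless $2\cos\theta=E$. So
$\alpha\le\frac1{2\pi}\int_{-\pi}^\pi|h|\to0$.

(b) On the fixed circle $|w|=d^{21}$, the function \eqref{laurent} has modulus
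at most $e^{O(1/\eta)}=N^{o(1)}$. Cauchy's estimate gives
$|a_k|\le N^{o(1)}d^{-21k}$ uniformly in $k$. Hence
$\sum_{k>r}d^k|a_k|\le N^{o(1)}d^{-20(r+1)}\le N^{-2+o(1)}$.

(c) Put $K(s)=|e^{is}-1|^{-2}=1/(4\sin^2(s/2))$ and
$\Delta=h(\theta)-h(\phi)$. Parseval's identity, applied to $h(\cdot+s)-h$ and
to a geometric sum, gives
\[
 \int_{-\pi}^\pi\big(h(\phi+s)-h(\phi)\big)^2d\phi
   =2\pi\sum_{k\in\Z}a_k^2|e^{iks}-1|^2,
 \qquad
 \int_{-\pi}^\pi|e^{iks}-1|^2K(s)\,ds=2\pi|k| .
\]
Combining these, and then using that $h$ is even, we get
\[
 \sum_{k\ge1}2ka_k^2
 =\frac1{4\pi^2}\iint_{[-\pi,\pi]^2}\Delta^2K(\theta-\phi)
 =\frac1{2\pi^2}\iint_{[0,\pi]^2}\Delta^2\big(K(\theta-\phi)+K(\theta+\phi)\big).
\]
Now insert the trigonometric identity
\begin{equation}\label{trig}
 K(\theta-\phi)=\frac{\sin\theta\sin\phi}{(\cos\theta-\cos\phi)^2}+K(\theta+\phi),
\end{equation}
and in its first term substitute $x=(2\cos\theta-E)/\eta$ and
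$y=(2\cos\phi-E)/\eta$. With $I_N=[(-2-E)/\eta,\,(2-E)/\eta]$, the result is
\begin{equation}\label{split}
 \sum_{k\ge1}2ka_k^2
 =\frac1{2\pi^2}\iint_{I_N^2}\Big(\frac{g(x)-g(y)}{x-y}\Big)^2dx\,dy
 +\frac1{\pi^2}\iint_{[0,\pi]^2}\Delta^2K(\theta+\phi)\,d\theta\,d\phi .
\end{equation}
The first term tends to $V_g$, since $|E|<2$. The second integrand tends to $0$
almost everywhere, so it suffices to bound it uniformly in $N$. This is clear
away from the corners $(0,0)$ and $(\pi,\pi)$, the only singularities of
$K(\theta+\phi)$. Near these corners $\Delta=O(|\theta-\phi|)$, because
\[
 |h'(\theta)|\le\frac{2\sup_{x\in\R}|xg'(x)|}{|2\cos\theta-E|}.
\]
Also $K(\theta+\phi)\le K(\theta-\phi)=O(|\theta-\phi|^{-2})$ by \eqref{trig}.
So the integrand is bounded there too.
\end{proof}

For completeness we include the standard proof of the trace formula.

\begin{lemma}[Ihara--Bass]\label{lem:trace}
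The difference $\Tr f(H)-\sum_{k\ge1}a_kq^{-k/2}W_k$ does not depend on $G$.
\end{lemma}

\begin{proof}
Let $J$ be the permutation matrix that reverses the $Nd$ oriented edges. Let
$P_{ve}=1$ if the oriented edge $e$ starts at the vertex $v$, and $P_{ve}=0$
otherwise. Then $PP^{\mathsf T}=dI$, $PJP^{\mathsf T}=A$, and $W_k=\Tr B^k$ for
$B=J(P^{\mathsf T}P-I)$. For small $u$ we have $(I+uJ)^{-1}J=(J-uI)/(1-u^2)$.
The rule $\det(I-ST)=\det(I-TS)$ therefore gives
\begin{align*}
 \det(I-uB)&=\det(I+uJ)\,\det\big(I-uP(I+uJ)^{-1}JP^{\mathsf T}\big)\\
 &=(1-u^2)^{Nd/2-N}\det\big((1+qu^2)I-uA\big).
\end{align*}
Write the eigenvalues of $H$ as $w_i+w_i^{-1}$ with $w_i\in\mathbb C$. The last
determinant is then $\prod_i(1-u\sqrt q\,w_i)(1-u\sqrt q\,w_i^{-1})$. Taking
logarithms and comparing coefficients of $u^k$ yields
\[
 W_k=q^{k/2}\sum_i(w_i^k+w_i^{-k})+N(d-2)\mathbf 1_{\{k\text{ even}\}} .
\]
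Now sum \eqref{laurent} over $w=w_1,\dots,w_N$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

In Lemma~\ref{lem:trace}, discard the terms $k>r$ using $W_k\le Nd^k$ and
Lemma~\ref{lem:coef}(b). In the other terms, replace $W_k$ by
$\sum_{j\mid k}2jC_j$ using Lemmas~\ref{lem:switch}(b) and~\ref{lem:coef}(a).
This gives $\Tr f(H)=c_N+Y+R$, where $c_N$ is deterministic, $\E|R|\to0$, and
\[
 Y=\sum_{j=3}^r\beta_j(C_j-\mu_j),\qquad
 \beta_j=2j\sum_{1\le m\le r/j}a_{mj}\,q^{-mj/2}
        =2jq^{-j/2}\big(a_j+O(\alpha q^{-j/2})\big).
\]
Since $\sum_jjq^{-j/2}<\infty$, Lemma~\ref{lem:coef} gives
\begin{equation}\label{beta}
 \sum_{j=3}^r|\beta_j|=O(\alpha)\to0,\qquad
 \sum_{j=3}^r\mu_j\beta_j^2=\sum_{j=3}^r2ja_j^2+O(\alpha^2)\to V_g .
\end{equation}
For the last limit, the terms $k\le2$ and $k>r$ in part (c) of that lemma are
negligible by parts (a) and (b).

Let $\psi(t)=\E e^{itY}$. Adding $\be_j$ to $\bC$ adds $\beta_j$ to $Y$. So
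Lemma~\ref{lem:switch}(a) with $F(\bC)=e^{itY}$ gives
\[
 \psi'(t)=i\sum_{j=3}^r\beta_j\,\E\big[(C_j-\mu_j)e^{itY}\big]
 =i\psi(t)\sum_{j=3}^r\mu_j\beta_j\big(e^{it\beta_j}-1\big)+O(\alpha N^{-3/10}).
\]
Here $e^{it\beta_j}-1=it\beta_j(1+O(|t|\alpha))$. By \eqref{beta}, uniformly for
bounded $t$,
\begin{equation}\label{ode}
 \psi'(t)=-V_g\,t\,\psi(t)+o(1).
\end{equation}
Thus $(e^{V_gt^2/2}\psi(t))'\to0$ locally uniformly. As $\psi(0)=1$, we get
$\psi(t)\to e^{-V_gt^2/2}$, so $Y$ converges in distribution to
$\mathcal N(0,V_g)$. At $t=0$, equation \eqref{ode} says that $\E Y\to0$. Hence
\[
 \Tr f(H)-\E\Tr f(H)=Y-\E Y+R-\E R
\]
has the same limit as $Y$. \qed

\begin{remark}
The proof uses only the following properties of $g$. It is entire of
exponential type and real on $\R$; on the real line, $g(x)\to0$ and
$xg'(x)=O(1)$ as $|x|\to\infty$; and the double integral $V_g$ is finite. So the
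theorem also holds for some functions that are not Schwartz, such as
$(\sin x)/x$ and its square.
\end{remark}

\end{document}
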